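\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\renewcommand{\Pr}{\mathbb P}
\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\bt}{\mathbf t}
\newcommand{\br}{\mathbf r}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf The exponential law for patterns in Gibbsian random fields: slow mixing, criticality and phase coexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
{\bf Abstract:} Abadi, Chazottes, Redig and Verbitskiy proved an exponential law, with an error bound, for the first occurrence of a large pattern in an exponentially mixing Gibbs field on $\Z^d$, $d\ge2$. We prove a sharper estimate, with an explicit parameter, under power-law mixing. For finite-range interactions any positive power suffices, and for finite-range ferromagnets this condition is also necessary. We also compute, with no mixing assumption, the probability that a pattern is absent from a given set. As a consequence, the exponential law holds for the Ising model in every dimension $d\ge2$, at every temperature and in every field, the critical point included. In the coexistence region, for patterns of probability $p$, the exponential tail persists up to rescaled times $p^{-\kappa}$ if $\kappa<d-1$, and not if $\kappa>d-1$.
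\end{quote}

\section{Introduction}

Fix a configuration in a large cube, and let $p$ be its probability under a stationary random field. One expects that the volume to be searched before a copy is found, multiplied by $p$, is almost exponentially distributed. For processes indexed by $\Z$ this is known under very weak mixing conditions \cite{AG,AS}. For random fields the first result, due to Wyner \cite{Wy}, required $\psi$-mixing. Abadi, Chazottes, Redig and Verbitskiy \cite{ACRV} treated Gibbs fields whose non-uniform $\phi$-mixing coefficient decays exponentially. They obtained an error $Cp^\rho e^{-ct}$ at rescaled time $t$, with unspecified $\rho,c>0$ and a time scale determined up to a bounded factor.

Chazottes and Redig \cite{CR} then used disagreement percolation to reach the plus phase of the Ising model at sufficiently low temperature. For patterns of side $n$, their bound holds for $t<e^{\kappa n^d}$, with some $\kappa>0$. To our knowledge these are the strongest earlier results. Both depend on exponential decay of correlations, so neither applies at a critical point.

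The obstacle is one of scale. Mixing errors have to be compared with $p$, while the whole observation window has side only $p^{-1/d}$. A small power of that length is not enough. We get around this by replacing each occurrence by its conditional probability given the spins outside its support. This function is at most $p^{1-o(1)}$ everywhere, so its mixing error already contains the factor that was missing. Any power law then suffices.

Our main theorem estimates the logarithm of the probability of no occurrence, in a set of any size and shape, up to a relative error $p^\rho$. It contains the main theorem of \cite{ACRV}, identifies its parameter, and gives the best possible exponents there, up to endpoints. For finite-range ferromagnets the estimate is equivalent to power-law mixing. We also obtain the law of the first repetition of every pattern, whereas \cite{ACRV,CR} exclude patterns with short periods.

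The replacement itself requires no mixing. It shows that the probability of no occurrence is essentially the Laplace transform of a sum of conditional probabilities. For the Ising model the FKG inequality reduces this transform to that of the magnetization, and this lets us treat the whole phase diagram.

Several ideas are borrowed. Counting only the first member of a clump of occurrences is standard \cite{AGG}, and our parameter is an analogue of the potential well of \cite{AAG}. Lemma \ref{local} adapts the proof of the lopsided Lov\'asz local lemma \cite{ES} and the Boppana--Spencer proof of Janson's inequality \cite{BS}. Conditional intensities were used for Poisson-type limits by Kallenberg \cite{Ka} and, for Markov fields, by Berman \cite{Be}. The surface-order cost of changing a boundary condition is already exploited in \cite{CR}. Lemma \ref{fkg} is an exponential version of a covariance comparison of Newman \cite{Ne}, and Lemma \ref{plus} rests on the coarse graining of Pisztora \cite{Pi}.

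Section 2 contains the definitions and statements, and Section 3 the facts about Gibbs measures that we need. The main theorem is proved in Section 4 and the other theorems in Section 5.

\section{Definitions and results}

Let $\mathcal A$ be a finite set with at least two elements, let $d\ge2$, and let $\Pr$ be a translation-invariant Gibbs measure on $\mathcal A^{\Z^d}$. Its interaction $U=(U_X)$ is translation invariant and uniformly summable, and its kernels are denoted by $\gamma_\Lambda$ (see Section 3). The $\sigma$-field generated by the spins in $V$ is $\F_V$. On $\Z^d$ we use the maximum norm $|\cdot|$ and the lexicographic order $\prec$. Put
\[
C_n=[0,n]^d\cap\Z^d,\qquad B_n=[-n,n]^d\cap\Z^d,\qquad W_k=C_k\setminus\{0\}.
\]
An {\bf $n$-pattern} is an element $A$ of $\mathcal A^{C_n}$, $n\ge1$. Given $A$, write $Q_x=x+C_n$ and
\[
E_x=\{\sigma:\sigma_{x+z}=A_z\text{ for all }z\in C_n\},\qquad p=\Pr(E_0),\qquad G_W=\bigcap_{x\in W}E_x^c .
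\]

\begin{definition}[Occurrence time]
$\bt_A$ is the least $k$ such that $E_x$ occurs for some $x\in W_k$. Thus $\{\bt_A>k\}=G_{W_k}$.
\end{definition}

\begin{definition}[Leading occurrences]
For $x\in W\subseteq\Z^d$, let $F_x^W$ be the event that $E_x$ occurs and that no $E_y$ with $y\in W$, $y\prec x$, $|y-x|\le n$ occurs. Set
\[
K(W)=\sum_{x\in W}\Pr(F_x^W),\qquad \lambda_A=\Pr\big(F_0^{\Z^d}\,\big|\,E_0\big).
\]
\end{definition}

The definition and Lemma \ref{param} below give
\begin{equation}\label{lambda}
\lambda_A\,p|W|\le K(W)\le p|W|,\qquad 0\le1-\lambda_A\le|B_n|e^{-bn^{d-1}},
\end{equation}
where $b>0$ depends only on $U$.

The mixing coefficient of \cite{ACRV} is
\[
\phi(m)=\sup\frac1{|V|}\,\big|\Pr(E\mid H)-\Pr(E)\big|,
\]
where $V,V'$ range over finite sets at distance at least $m$, $E\in\F_V$, $H\in\F_{V'}$ and $\Pr(H)>0$. In that paper $\phi$ is assumed to decay exponentially. We ask only that
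\begin{equation}\label{mix}
\phi(m)\le C_1m^{-a}\quad\text{for some }a,C_1>0\text{ and all }m\ge1 .
\end{equation}

Throughout, constants do not depend on $n$, $A$, $W$ or $t$. The phrase ``for large patterns'' means ``for all $n$-patterns with $n\ge n_0$'', where $n_0$ is such a constant.

\begin{theorem}\label{main}
Assume \eqref{mix}. If $a\le d$, assume also that $\sum_{X\ni0}(\operatorname{diam}X)^\alpha\|U_X\|_\infty<\infty$ for some $\alpha>0$. Then there are $\rho\in(0,1)$ and $C$ such that, for large patterns and all finite $W\subset\Z^d$,
\begin{equation}\label{void}
\big|\log\Pr(G_W)+K(W)\big|\le C\,p^{1+\rho}\,|W| .
\end{equation}
If $a>d$, every $\rho<(a-d)/(a+d)$ is allowed. Moreover, for every $0<\rho'<\min(\rho,1/d)$ and $0<c<1$ there is $C$ such that, for large patterns and all $t>0$,
\begin{equation}\label{law}
\Big|\Pr\Big\{\bt_A>\Big(\frac t{\lambda_Ap}\Big)^{1/d}\Big\}-e^{-t}\Big|\le C\,p^{\rho'}e^{-ct}.
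\end{equation}
\end{theorem}

The proof occupies Section 4.

\begin{remark}
Under the hypothesis of \cite{ACRV} we get \eqref{law} for all $\rho'<1/d$ and $c<1$, with $\lambda_A\to1$ uniformly. The finitely many patterns with $n<n_0$ satisfy \eqref{law} with some $c>0$, by \eqref{finite} applied to disjoint cubes. So the main theorem of \cite{ACRV} is recovered in full.

Neither $\rho'>1/d$ nor $c=1$ is possible. Indeed, the probability in \eqref{law} is constant on each interval $\lambda_Ap\,[k^d,(k+1)^d)$. The interval containing $t=1$ has length of order $p^{1/d}$, and the lengths tend to infinity with $k$.
\end{remark}

By a finite-range ferromagnet we mean $\mathcal A=\{-1,1\}$ with $U_{\{x\}}=-h\sigma_x$, $U_{\{x,y\}}=-J(x-y)\sigma_x\sigma_y$ and no other terms, where $J\ge0$ is even and finitely supported. For these models the hypothesis of Theorem \ref{main} cannot be weakened (Subsection \ref{pconverse}).

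\begin{theorem}\label{converse}
For a finite-range ferromagnet, \eqref{void} holds for some $\rho>0$ and $C$, for large patterns and all finite $W$, if and only if \eqref{mix} holds.
\end{theorem}

\begin{definition}[Repetition time]
$\br_n(\sigma)=\bt_{\sigma_{C_n}}(\sigma)$. We put $\zeta_A=\Pr(\br_n>n\mid E_0)$.
\end{definition}

The next result, proved in Subsection \ref{prep}, has no exceptional patterns.

\begin{theorem}\label{rep}
With the hypotheses and exponents of Theorem \ref{main}, for large patterns and all $t\ge n^dp$,
\[
\Big|\Pr\Big\{\br_n>\Big(\frac t{\lambda_Ap}\Big)^{1/d}\,\Big|\,E_0\Big\}-\zeta_Ae^{-t}\Big|\le C\,p^{\rho'}e^{-ct}.
\]
Moreover $1-\zeta_A\le|B_n|e^{-bn^{d-1}}$.
\end{theorem}

We now drop the mixing assumption.

\begin{definition}[Conditional intensity]
For finite $W$, put
\[
Z_W(\sigma)=\sum_{x\in W}\gamma_{Q_x}(F_x^W\mid\sigma),\qquad u=\sup_\sigma\gamma_{C_n}(E_0\mid\sigma).
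\]
\end{definition}

Note that $\E Z_W=K(W)$. We shall see in \eqref{ratio} that $u=p^{1-o(1)}$. The following theorem is proved in Subsection \ref{pcox}. Its hypothesis holds for all finite-range interactions and all summable pair interactions, at any temperature.

\begin{theorem}\label{cox}
Suppose that $\sum_{X\ni0}|X|\,\|U_X\|_\infty<\infty$. Then for large patterns, all finite $W$, and every probability measure $\mu$ such that $\mu\gamma_{Q_x}=\mu$ for all $x\in W$,
\[
\Big|\log\mu(G_W)-\log\int e^{-Z_W}d\mu\Big|\le Cn^{2d}u^2|W| .
\]
The constants depend only on $U$. In particular this applies to every Gibbs measure for $U$.
\end{theorem}

Three general consequences are derived in Subsection \ref{pcrit}.

\begin{theorem}\label{crit}
Let $U$ be as in Theorem \ref{cox}.
\begin{itemize}
\item[(a)] Consider a sequence of $n$-patterns and finite sets $V_n$ with $p|V_n|\to t\in(0,\infty)$. Then $\Pr(G_{V_n})\to e^{-t}$ if and only if $\sum_{x\in V_n}\gamma_{Q_x}(E_x\mid\cdot)\to t$ in probability.
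\item[(b)] Let $U$ have finite range and $0<a\le1$. Suppose that
\[
|\Pr(E\cap E')-\Pr(E)\Pr(E')|\le e^{o(m^d)}|x|^{-a},
\]
uniformly in $x\ne0$, $E\in\F_{B_m}$ and $E'\in\F_{x+B_m}$. Then for each $\rho'<a/d$ the left side of \eqref{law} is at most $Cp^{\rho'}$, for all $t>0$.
\item[(c)] Let $U$ have finite range and more than one translation-invariant Gibbs measure. Then there is a sequence of $n$-patterns such that
\[
\Pr\big\{\bt_A>(t_n/(\lambda_Ap))^{1/d}\big\}=e^{-o(t_n)}\quad\text{whenever }t_n\,p^{d-1}\to\infty .
\]
\end{itemize}
\end{theorem}

Our last result, proved in Subsection \ref{pising}, concerns the Ising model. This is the ferromagnet with $J=\beta$ on the $2d$ unit vectors and $J=0$ elsewhere. Its critical inverse temperature is $\beta_c$.

\begin{theorem}\label{ising}
Let $\Pr$ be the plus state of the Ising model, with any $d\ge2$, $\beta\ge0$ and $h\in\mathbb R$. There are $C,\rho'>0$ such that, for all patterns,
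\begin{equation}\label{uniform}
\sup_{t>0}\Big|\Pr\Big\{\bt_A>\Big(\frac t{\lambda_Ap}\Big)^{1/d}\Big\}-e^{-t}\Big|\le Cp^{\rho'} .
\end{equation}
Moreover, \eqref{law} holds for large patterns, with some $\rho'>0$ and any $c<1$, in the following ranges. The constants may depend on $\kappa$.
\begin{itemize}
\item[(a)] If $h\ne0$ or $\beta\le\beta_c$, and $(d,\beta,h)\ne(3,\beta_c,0)$: for all $t>0$.
\item[(b)] If $h=0$ and $\beta>\beta_c$: for $t\le p^{-\kappa}$, with any fixed $0<\kappa<d-1$. For $\kappa>d-1$ this fails, whatever the positive constants $C,c,\rho'$.
\item[(c)] If $(d,\beta,h)=(3,\beta_c,0)$: for $t\le p^{-\kappa}$, with any fixed $0<\kappa<1/2$.
\end{itemize}
\end{theorem}

\begin{remark}
A recent preprint of Pei \cite[Corollary 1.3]{Pei} states that for $d=3$ and $\beta=\beta_c$ the magnetization in a field $s\in(0,1]$ is at most $Cs^\eps$, for some $\eps>0$. Given this bound, the proof of (a) applies unchanged and the restriction on $t$ in (c) disappears. None of our theorems uses that preprint. We do not settle the borderline case $\kappa=d-1$ in (b).
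\end{remark}

\section{Gibbsian random fields and conditional intensities}

A general reference for this section is \cite{Ge}. For each finite $X\subset\Z^d$ the function $U_X$ is $\F_X$-measurable, and $\|U\|=\sum_{X\ni0}\|U_X\|_\infty$ is finite. For finite $\Lambda$, the measure $\gamma_\Lambda(\cdot\mid\xi)$ keeps $\xi$ outside $\Lambda$ and gives $\eta\in\mathcal A^\Lambda$ the probability
\[
\gamma_\Lambda(\eta\mid\xi)\propto\exp\Big(-\sum_{X\cap\Lambda\ne\varnothing}U_X(\eta\,\xi_{\Lambda^c})\Big).
\]
The identity $\mu\gamma_\Lambda=\mu$ says that $\gamma_\Lambda$ is the conditional distribution of $\mu$ given $\F_{\Lambda^c}$. It implies the same identity for all subsets of $\Lambda$. A Gibbs measure satisfies it for all finite $\Lambda$.

Every single-site conditional probability is at least $e^{-b'}:=e^{-2\|U\|}/|\mathcal A|$, and hence at most $e^{-b}:=1-e^{-b'}$. Revealing the spins one at a time gives
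\begin{equation}\label{finite}
e^{-b'|\Lambda|}\le\gamma_\Lambda(\eta\mid\xi)\le e^{-b|\Lambda|}.
\end{equation}
For $\Delta$ disjoint from $\Lambda$, let $D(\Lambda,\Delta)$ be the sum of $\|U_X\|_\infty$ over the sets $X$ meeting both. A change of $\xi$ on $\Delta$ changes the energy by at most $2D(\Lambda,\Delta)$. Therefore
\begin{equation}\label{bc}
\gamma_\Lambda(\eta\mid\xi)\le e^{4D(\Lambda,\Delta)}\gamma_\Lambda(\eta\mid\xi')\qquad\text{if }\xi=\xi'\text{ outside }\Lambda\cup\Delta .
\end{equation}
By summability $D(C_n,C_n^c)=o(n^d)$, and for finite range it is $O(n^{d-1})$. Since $p\le e^{-bn^d}$, every factor $e^{o(n^d)}$ is $p^{-o(1)}$. Here and below, $o(1)$ refers to $n\to\infty$ and is uniform in $A$. In particular
\begin{equation}\label{ratio}
p\le u\le p^{1-o(1)} .
\end{equation}

\begin{lemma}[Locality of the intensity]\label{intensity}
Let $S\subseteq(x+B_n)\setminus\{x\}$, $F=E_x\cap G_S$ and $g=\gamma_{Q_x}(F\mid\cdot)$. Then $F\in\F_{x+B_{2n}}$ and $0\le g\le u$. If $\xi=\xi'$ outside a set $\Delta$ disjoint from $x+B_{2n}$, then
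\[
|g(\xi)-g(\xi')|\le4u\,D(Q_x,\Delta).
\]
In particular, for finite range and large $n$, the function $g$ is $\F_{x+B_{2n}}$-measurable.
\end{lemma}

\begin{proof}
The first assertions are clear. The number $g(\xi)$ is $\gamma_{Q_x}(E_x\mid\xi)$ times the indicator that $G_S$ holds after $A$ is written on $Q_x$. This indicator is the same for $\xi$ and $\xi'$. Now use \eqref{bc} and $1-e^{-z}\le z$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Preliminary results}

\begin{lemma}[Overlaps]\label{param}
Both $1-\lambda_A$ and $1-\zeta_A$ are at most $|B_n|e^{-bn^{d-1}}$. The infimum of $\lambda_A$ over all patterns is positive, and
\begin{equation}\label{average}
\sum_{A\in\mathcal A^{C_n}}(1-\lambda_A)\,\Pr(\sigma_{C_n}=A)\le|B_n|e^{-bn^d}.
\end{equation}
\end{lemma}

\begin{proof}
For $y\ne0$ the set $Q_y\setminus Q_0$ has at least $n^{d-1}$ sites. So $\Pr(E_y\mid E_0)\le e^{-bn^{d-1}}$ by \eqref{finite}, and a union bound gives the first claim.

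A site $y\prec0$ lies outside $C_n$, and $E_y$ fails if $\sigma_y\ne A_0$. Hence $F_0^{\Z^d}$ contains a cylinder and $\lambda_A>0$. Since $\lambda_A\to1$ uniformly, the infimum is positive.

The left side of \eqref{average} is the probability that, for some $y\in B_n$ with $y\prec0$, we have $\sigma_z=\sigma_{z+y}$ for all $z\in C_n$. Fix $y$, condition on the spins outside $C_n$, and reveal the others in lexicographic order. Each must take a value that is already known, which has conditional probability at most $e^{-b}$.
\end{proof}

The next lemma lets us remove part of a conditioning on non-occurrence, however unlikely that conditioning is.

\begin{lemma}[Conditioning on non-occurrence]\label{local}
Let $W$ be finite and $8|B_n|v\le1$. Let $\nu$ be a probability measure with $\nu(E_x\mid\F_{Q_x^c})\le v$ almost surely for all $x\in W$. Then for all $S\subseteq W$ and $x,y\in W$ we have $\nu(G_S)>0$ and:
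\begin{itemize}
\item[(i)] $\nu(E_x\mid G_S)\le2v$;
\item[(ii)] $\nu(E_x\cap E_y\mid G_S)\le2v^2$ if $|x-y|>n$;
\item[(iii)] if $x\notin S$, $S_0=S\cap(x+B_n)$ and $T\subseteq S\setminus S_0$, then
\[
\big|\nu(E_x\mid G_S)-\nu(E_x\cap G_{S_0}\mid G_T)\big|\le4v^2|S\setminus T| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We prove positivity and (i) by induction on $|S|$. Statement (i) for smaller sets gives $\nu(G_S)\ge(1-2v)^{|S|}>0$. Put $S'=S\setminus(x+B_n)$. Since $G_{S'}\in\F_{Q_x^c}$, we have $\nu(E_x\mid G_{S'})\le v$. This settles the case $S'=S$. Otherwise the induction hypothesis for $S'$ gives $\nu(G_S\mid G_{S'})\ge1-2v|B_n|\ge1/2$, and so
\[
\nu(E_x\mid G_S)\le\frac{\nu(E_x\mid G_{S'})}{\nu(G_S\mid G_{S'})}\le2v .
\]

For (ii), obtain $S'$ by removing both $x+B_n$ and $y+B_n$ from $S$. The cubes $Q_x$ and $Q_y$ are disjoint, so two uses of the hypothesis give $\nu(E_x\cap E_y\mid G_{S'})\le v^2$. By (i), $\nu(G_S\mid G_{S'})\ge1-4v|B_n|\ge1/2$, and we conclude as before.

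For (iii), put $z=\nu(E_x\cap G_S\mid G_T)=\nu(E_x\mid G_S)\,\nu(G_S\mid G_T)$. By (i),
\[
0\le\nu(E_x\mid G_S)-z\le2v\cdot2v|S\setminus T| .
\]
By (ii),
\[
0\le\nu(E_x\cap G_{S_0}\mid G_T)-z\le\sum_{y\in S\setminus(T\cup S_0)}\nu(E_x\cap E_y\mid G_T)\le2v^2|S\setminus T| .
\]
The claim follows.
\end{proof}

\begin{lemma}[Decoupling]\label{decouple}
Under the hypotheses of Theorem \ref{main} there is $\rho\in(0,1)$ such that, for large patterns, all finite $S$ and all $x\notin S$,
\[
\big|\Pr(E_x\mid G_S)-\Pr(E_x\cap G_{S\cap(x+B_n)})\big|\le Cp^{1+\rho}.
\]
If $a>d$, every $\rho<(a-d)/(a+d)$ is allowed.
\end{lemma}

\begin{proof}
We may take $x=0$. Put $F=E_0\cap G_{S\cap B_n}$. For an integer $r\ge2n$, let $T=S\setminus B_{3r}$. Lemma \ref{local}(iii), with $\nu=\Pr$ and $v=u$, gives
\begin{equation}\label{near}
|\Pr(E_0\mid G_S)-\Pr(F\mid G_T)|\le Cu^2r^d .
\end{equation}
The event $G_T$ depends on finitely many sites, all at distance at least $r$ from $B_r$.

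If $a>d$, we use $|\Pr(F\mid G_T)-\Pr(F)|\le|B_{2n}|\phi(r)$ and take $r=\lceil p^{-2/(a+d)}\rceil$. By \eqref{ratio}, this error and \eqref{near} are both at most $p^{2a/(a+d)-o(1)}$, as required.

If $a\le d$, take $r=\lceil p^{-1/(2d)}\rceil$ and $s=\lceil r^{a/(2d)}\rceil$. For large $n$ we have $2n\le s\le r$, and \eqref{near} is at most $p^{3/2-o(1)}$. Let $g=\gamma_{C_n}(F\mid\cdot)$. Since $G_T\in\F_{C_n^c}$,
\[
\Pr(F\mid G_T)-\Pr(F)=\E(g\mid G_T)-\E g .
\]
Define $g_s$ from $g$ by freezing the spins outside $B_s$ to a fixed configuration. By Lemma \ref{intensity} and the assumption on $U$,
\[
\|g-g_s\|_\infty\le4uD(C_n,B_s^c)\le Cu\,n^ds^{-\alpha}.
\]
Writing $g_s=\int_0^u\mathbf 1\{g_s>z\}\,dz$, we get
\[
|\E(g_s\mid G_T)-\E g_s|\le u|B_s|\phi(r)\le Cu\,r^{-a/2}.
\]
Both $r$ and $s$ are at least a fixed positive power of $1/p$. So \eqref{ratio} completes the proof.
\end{proof}

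\begin{lemma}[From windows to times]\label{times}
Let $t>0$ and $k=\lfloor(t/(\lambda_Ap))^{1/d}\rfloor$. Then
\begin{equation}\label{Kt}
|K(W_k)-t|\le Cnp^{1/d}(1+t).
\end{equation}
If \eqref{void} holds for $W=W_k$, then \eqref{law} holds at $t$ for large patterns, for any $\rho'<\min(\rho,1/d)$ and $c<1$.
\end{lemma}

\begin{proof}
We have $\Pr(F_x^{W_k})=\lambda_Ap$ whenever $x+B_n\subseteq W_k$. This excludes at most $Cn(k+1)^{d-1}$ points of $W_k$. Both $|W_k|$ and $t/(\lambda_Ap)$ lie in $[k^d,(k+1)^d]$. Hence $|K(W_k)-t|\le Cnp(k+1)^{d-1}$, which gives \eqref{Kt} because $\inf\lambda_A>0$.

Together with \eqref{void} this yields $|\log\Pr(G_{W_k})+t|\le\eps(1+t)$, where $\eps=C(p^\rho+np^{1/d})$. Thus
\[
|\Pr(G_{W_k})-e^{-t}|\le\eps(1+t)e^{\eps(1+t)-t}\le C\eps e^{-ct}
\]
as soon as $\eps\le(1-c)/2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For $x\in W$ put $S(x)=\{y\in W:y\prec x\}$ and $z_x=\Pr(E_x\mid G_{S(x)})$. Then
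\[
\Pr(G_W)=\prod_{x\in W}(1-z_x).
\]
Lemma \ref{local}(i) gives $z_x\le2u$, so that $|\log(1-z_x)+z_x|\le4u^2$. Lemma \ref{decouple} gives $|z_x-\Pr(F_x^W)|\le Cp^{1+\rho}$. Summing over $x$ and using \eqref{ratio}, we obtain \eqref{void}. Lemma \ref{times} then gives \eqref{law}. \qed

\section{Proof of the other theorems}

\subsection{Proof of Theorem \ref{rep}}\label{prep}

Let $k$ be as in Lemma \ref{times}. The condition $t\ge n^dp$ ensures that $k\ge n$, so $W_k\cap B_n=W_n$. By Bayes' formula and Lemma \ref{decouple},
\[
\Pr(\br_n>k\mid E_0)=\frac{\Pr(E_0\mid G_{W_k})}{p}\,\Pr(G_{W_k})=\big(\zeta_A+O(p^\rho)\big)\Pr(G_{W_k}).
\]
Now insert \eqref{law}. The bound on $\zeta_A$ is in Lemma \ref{param}. \qed

\subsection{Proof of Theorem \ref{cox}}\label{pcox}

Write $g_x=\gamma_{Q_x}(F_x^W\mid\cdot)$. In the manner of Lindeberg, we pass from $\prod_{x\in W}e^{-g_x}$ to $\prod_{x\in W}\mathbf 1_{E_x^c}$ by changing one factor at a time, in lexicographic order. Fix $x\in W$ and put
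\[
S=\{y\in W:y\prec x\},\qquad R=\exp\Big(-\sum_{y\in W,\ y\succ x}g_y\Big),\qquad d\nu=\frac{R\,d\mu}{\mu(R)} .
\]
The change at $x$ multiplies the $\mu$-integral of the product by
\begin{equation}\label{step}
\frac{1-\nu(E_x\mid G_S)}{\nu(e^{-g_x}\mid G_S)} .
\end{equation}
It suffices to show that the logarithm of \eqref{step} is $O(n^{2d}u^2)$.

We first check that $\nu$ has almost the same local kernels as $\mu$. Suppose that $\xi=\xi'$ outside $Q_z$, where $z\in W$. For $|y-z|\le3n$ we bound $|g_y(\xi)-g_y(\xi')|$ by $u$. For the other $y$ we use Lemma \ref{intensity}. A set $X$ meets at most $|X||C_n|$ of the cubes $Q_y$, so
\[
\sum_{y:|y-z|>3n}D(Q_y,Q_z)\le|C_n|^2\sum_{X\ni0}|X|\,\|U_X\|_\infty .
\]
Hence $|\log R(\xi)-\log R(\xi')|\le\eps:=Cn^{2d}u$. For any event $F$ we have, almost surely,
\[
\nu(F\mid\F_{Q_z^c})=\frac{\gamma_{Q_z}(\mathbf 1_FR\mid\cdot)}{\gamma_{Q_z}(R\mid\cdot)},
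\]
and therefore
\begin{equation}\label{tilt}
e^{-\eps}\gamma_{Q_z}(F\mid\cdot)\le\nu(F\mid\F_{Q_z^c})\le e^{\eps}\gamma_{Q_z}(F\mid\cdot).
\end{equation}
Since $u\le e^{-bn^d}$, Lemma \ref{local} applies to $\nu$ with $v=2u$ for large $n$. In particular \eqref{step} is well defined and positive.

Let $T=S\setminus(x+B_n)$. Then
\begin{align*}
|\nu(E_x\mid G_S)-\nu(F_x^W\mid G_T)|&\le16u^2|B_n|,\\
|\nu(F_x^W\mid G_T)-\nu(g_x\mid G_T)|&\le(e^\eps-1)u,\\
|\nu(g_x\mid G_T)-\nu(g_x\mid G_S)|&\le u\,\nu(G_S^c\mid G_T)\le4u^2|B_n| .
\end{align*}
The first line is Lemma \ref{local}(iii). The second follows from \eqref{tilt}, because $G_T\in\F_{Q_x^c}$. The third uses $G_S\subseteq G_T$, $0\le g_x\le u$ and Lemma \ref{local}(i).

The logarithm of \eqref{step} equals $\nu(g_x\mid G_S)-\nu(E_x\mid G_S)+O(u^2)$. By the three estimates, it is $O(n^{2d}u^2)$. \qed

\subsection{Proof of Theorem \ref{converse}}\label{pconverse}

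One way to avoid a pattern is to pay a surface cost for a boundary condition under which it is rare. The following lemma quantifies this.

\begin{lemma}[Changing the boundary condition]\label{surface}
Let $U$ have finite range. Let $L\ge n$, $W\subseteq C_L$ and $\Lambda=C_{2L}$. If $\mu$ is a probability measure with $\mu\gamma_\Lambda=\mu$, then for large patterns
\[
-\log\Pr(G_W)\le\sum_{x\in W}\mu(E_x)+Cn^{2d}u^2|W|+CL^{d-1}.
\]
\end{lemma}

\begin{proof}
Both $\Pr$ and $\mu$ are mixtures of the measures $\gamma_\Lambda(\cdot\mid\xi)$, and $G_W\in\F_\Lambda$. So \eqref{bc} gives $\Pr(G_W)\ge e^{-CL^{d-1}}\mu(G_W)$. Now apply Theorem \ref{cox}, Jensen's inequality, and the bound $\mu(Z_W)\le\sum_{x\in W}\mu(E_x)$.
\end{proof}

One implication of Theorem \ref{converse} is contained in Theorem \ref{main}. For the other, assume \eqref{void}, where we may suppose that $\rho<1$. Let $L$ be large, and let $n$ be the largest integer with $2^{|C_n|}\le\sqrt L$. Then $n^d$ is of order $\log L$. Take $W=C_L$, $\Lambda=C_{2L}$ and $\mu=\gamma_\Lambda(\cdot\mid\xi)$ for an arbitrary $\xi$. The formula
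\[
\bar\mu(A)=\frac1{|W|}\sum_{x\in W}\mu(E_x)
\]
defines a probability distribution on $n$-patterns. Comparing Lemma \ref{surface} with \eqref{void} and \eqref{lambda}, we find for every $A$ that
\[
p-\bar\mu(A)\le(1-\lambda_A)p+Cp^{1+\rho}+C/L .
\]
Sum over the patterns for which the left side is positive. By \eqref{average}, the total variation distance between $\bar\mu$ and the $\Pr$-law of $\sigma_{C_n}$ is at most
\[
|B_n|e^{-bn^d}+Ce^{-b\rho n^d}+CL^{-1/2}\le CL^{-a}
\]
for some $a>0$. In particular, $|W|^{-1}\sum_{x\in W}\gamma_\Lambda(\sigma_x\mid\xi)$ is within $CL^{-a}$ of $\E\sigma_0$, for every $\xi$.

We now use the usual consequences of the FKG inequality \cite[Chapter 3]{FV}. The measure $\gamma_\Lambda(\cdot\mid\xi)$ is stochastically increasing in $\xi$, and $\gamma_\Lambda(\sigma_x\mid+)-\gamma_\Lambda(\sigma_x\mid-)$ is non-increasing in $\Lambda$. Put
\[
\delta(m)=\gamma_{B_m}(\sigma_0\mid+)-\gamma_{B_m}(\sigma_0\mid-).
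\]
Since $\Lambda\subseteq x+B_{2L}$ for each $x\in W$, we get $\delta(2L)\le CL^{-a}$. Hence $\delta(m)\le Cm^{-a}$ for all $m\ge1$.

Finally, let $V$ be finite, $E\in\F_V$ and $\Delta=V+B_m$. The two functions $\frac12\sum_{x\in V}\sigma_x\pm\mathbf 1_E$ are increasing, so
\[
|\gamma_\Delta(E\mid+)-\gamma_\Delta(E\mid\xi)|\le\frac12\sum_{x\in V}\big(\gamma_\Delta(\sigma_x\mid+)-\gamma_\Delta(\sigma_x\mid\xi)\big)\le\frac{|V|}2\,\delta(m).
\]
For $H\in\F_{\Delta^c}$, both $\Pr(E\mid H)$ and $\Pr(E)$ are averages of $\gamma_\Delta(E\mid\xi)$. Thus $\phi(m+1)\le\delta(m)$, which proves \eqref{mix}. \qed

\subsection{Proof of Theorem \ref{crit}}\label{pcrit}

(a) Write $Z=Z_{V_n}$. The difference $\sum_{x\in V_n}\gamma_{Q_x}(E_x\mid\cdot)-Z$ is non-negative, and its mean tends to $0$ by \eqref{lambda}. So we may replace the sum by $Z$, and $\E Z\to t$. By Theorem \ref{cox},
\[
\Pr(G_{V_n})=\E e^{-Z}+o(1)=e^{-t}+\E\chi(Z)+o(1),
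\]
where $\chi(z)=e^{-z}-e^{-t}+e^{-t}(z-t)$. If $Z\to t$ in probability, the first equality gives the limit $e^{-t}$. The converse follows from the second, because $\chi\ge0$ and $\chi$ is bounded away from zero outside each neighbourhood of $t$.

\medskip
(b) Let $t\le\log(1/p)$, let $k$ be as in Lemma \ref{times}, and write $Z=Z_{W_k}$. Then $(k+1)^d\le p^{-1-o(1)}$. The summand of $Z$ indexed by $x$ is $\F_{x+B_{2n}}$-measurable, with values in $[0,u]$. Applying the hypothesis to level sets, we get
\[
\operatorname{Var}Z\le u^2e^{o(n^d)}\sum_{x,y\in W_k}(1+|x-y|)^{-a}\le p^{2-o(1)}(k+1)^{2d-a}\le p^{a/d-o(1)}.
\]
Taylor's formula gives $0\le\E e^{-Z}-e^{-\E Z}\le\frac12\operatorname{Var}Z$. With Theorem \ref{cox} and \eqref{Kt} it follows that $|\Pr(G_{W_k})-e^{-t}|\le p^{a/d-o(1)}$. Larger values of $t$ are covered because both terms are non-increasing in $t$.

\medskip
(c) The translation-invariant Gibbs measures form a compact convex set whose extreme points are ergodic \cite[Chapter 14]{Ge}. So there is an ergodic Gibbs measure $\Q\ne\Pr$. The minimum of $\Q(E_0)/\Pr(E_0)$ over $n$-patterns is non-increasing in $n$. If its limit were positive, $\Pr$ would be absolutely continuous with respect to $\Q$, and ergodicity would force $\Pr=\Q$. Hence there is a sequence of $n$-patterns with $\Q(E_0)=o(p)$.

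Let $k=\lfloor(t_n/(\lambda_Ap))^{1/d}\rfloor$. The assumption on $t_n$ gives $kp\to\infty$. Lemma \ref{surface}, with $\mu=\Q$ and $L=k$, yields
\[
-\log\Pr(G_{W_k})\le o(p)\,k^d+Ck^{d-1}=o(pk^d)=o(t_n).
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{ising}}\label{pising}

For finite $\Lambda$ and $s>0$, put
\[
M_\Lambda=\sum_{x\in\Lambda}\sigma_x,\qquad\Psi_\Lambda(s)=\log\E e^{sM_\Lambda}+\log\E e^{-sM_\Lambda}.
\]

\begin{lemma}[Comparison with the magnetization]\label{fkg}
Let $f$ be $\F_\Lambda$-measurable, and suppose that flipping one spin changes $f$ by at most $2s$. Then $0\le\log\E e^f-\E f\le\Psi_\Lambda(s)$.
\end{lemma}

\begin{proof}
The lower bound is Jensen's inequality. The functions $f_\pm=(sM_\Lambda\pm f)/2$ are increasing, with sum $sM_\Lambda$ and difference $f$. The FKG and Jensen inequalities give
\begin{gather*}
\E e^f\le\E e^{f_+}\,\E e^{-f_-},\\
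\E e^{sM_\Lambda}\ge e^{\E f_-}\,\E e^{f_+},\qquad\E e^{-sM_\Lambda}\ge e^{-\E f_+}\,\E e^{-f_-}.
\end{gather*}
Multiply the last two inequalities and use the first.
\end{proof}

For $h=0$ and $\beta>\beta_c$ we use the wired infinite-volume random-cluster measure $\Phi$, with cluster weight $2$ and edge parameter $1-e^{-2\beta}$. One obtains $\Pr$ from $\Phi$ by giving the sign $+$ to infinite clusters and independent fair signs to finite ones \cite{Gr}.

Call a translate of $B_j$ \emph{good} if the configuration inside it has a cluster that touches all its faces and contains every open path in it of diameter at least $j$. Otherwise call it \emph{bad}. We need two known facts. There is $c_0>0$ such that, for large $j$ and every event $H$ of positive probability determined by the edges outside $B_{2j}$,
\begin{align}
\Phi(B_j\text{ is bad}\mid H)&\le e^{-c_0j},\label{good}\\
|\Phi(E\mid H)-\Phi(E)|&\le e^{-c_0j}\quad\text{if $E$ is determined by the edges of }B_j.\label{fkmix}
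\end{align}
For $d\ge3$, \eqref{good} comes from \cite{Pi,Bo}, as stated in \cite[Section 3.1]{DGR}, and \eqref{fkmix} follows from \cite[Corollary 1.4]{DGR}. For $d=2$, dual connection probabilities decay exponentially \cite{BD}, which implies \eqref{fkmix} by \cite{Al}. Then \eqref{good} follows, since a bad square contains a dual open path with diameter of order $j$.

\begin{lemma}[The plus phase in a weak field]\label{plus}
Let $h=0$, $\beta>\beta_c$, $0<\eta<1$ and $\eps=\eta/(2d)$. For all small $s>0$ and all $L\le s^{-1+\eta}$,
\[
\Psi_{B_L}(s)\le Cs^{1+\eps}|B_L| .
\]
\end{lemma}

\begin{proof}
Put $\Lambda=B_L$ and $j=\lceil s^{-\eps}\rceil$. Then $sj^d\le Cs^{1/2}\le Cs^\eps$. If $L<j$, Hoeffding's lemma gives $\Psi_\Lambda(s)\le s^2|\Lambda|^2\le Cs^2j^d|\Lambda|$, which is enough. So assume $L\ge j$.

Let $T_x$ be the indicator that $x$ is joined by an open path to the boundary of $x+B_j$. Put $T=\sum_{x\in\Lambda}T_x$ and $\theta=\Phi(T_0)$. Let $Y$ be the number of $x\in\Lambda$ that have $T_x=1$ and lie in a finite cluster.

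The sites with $T_x=1$ contribute between $T-2Y$ and $T$ to $M_\Lambda$. Every other site lies in a cluster of size at most $|B_j|$. Averaging over the signs of those clusters, with $\cosh z\le e^{z^2/2}$, and then using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{split}
\log\E e^{\pm sM_\Lambda}\le\tfrac12\log\Phi(e^{\pm2sT})+\tfrac12\log\Phi(e^{4sY})+\tfrac12s^2|B_j||\Lambda| .
\end{equation}

\emph{Estimate of $T$.} Split $\Lambda$ into its $q=(4j+1)^d$ residue classes modulo $4j+1$. By \eqref{fkmix}, the conditional mean of $T_x$, given other variables of its class, is within $e^{-c_0j}$ of $\theta$. Successive conditioning and Hoeffding's lemma give, for a class $I$ and real $z$,
\[
\log\Phi\big(e^{z\sum_{x\in I}T_x}\big)\le|I|\big(z\theta+|z|e^{-c_0j}+z^2/8\big).
\]
H\"older's inequality over the classes, with $z=\pm2sq$, yields
\begin{equation}\label{estT}
\log\Phi(e^{\pm2sT})\le\pm2s\theta|\Lambda|+Cs^{1+\eps}|\Lambda| .
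\end{equation}

\emph{Estimate of $Y$.} Call $w\in\Z^d$ good or bad according to the state of the block $jw+B_j$. Any set of $i$ vertices contains at least $i/5^d$ in one residue class modulo $5$. So by \eqref{good} the set is entirely bad with probability at most $\delta^i$, where $\delta=e^{-c_0j/5^d}$. As $s\to0$, $\delta$ is smaller than every power of $s$.

The distinguished clusters of two neighbouring good blocks are connected, since the first crosses the overlap of the blocks. If $T_x=1$, an open path of diameter exactly $j$ starts at $x$, and this path lies in some block. Put $\ell=\lceil L/j\rceil+1$, and call $w\in B_\ell$ \emph{cut off} if it is not in an infinite nearest-neighbour component of good vertices. It follows that each site counted by $Y$ lies in the block of a cut-off vertex.

To a cut-off vertex $w$ we attach a set $\Gamma_w$ of bad vertices. It is $\{w\}$ if $w$ is bad, and otherwise the exterior vertex boundary of the finite good component of $w$. This set is $*$-connected, that is, connected by steps of maximum norm one \cite{Ti}. It meets both half-lines from $w$ parallel to $e_1$. Hence it contains a point $w+ie_1$ with $0\le i<|\Gamma_w|$.

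Let $N=\lceil\ell^{d-1}/j\rceil$. Let $\mathcal E$ be the event that some $\Gamma_w$ has at least $N$ elements, or that $B_{\ell+N}$ contains at least $N$ bad vertices. There are at most $C^i$ $*$-connected sets of size $i$ through a given point. Since $\ell$ and $N$ are bounded by powers of $1/s$, for small $s$ we have
\[
\Phi(\mathcal E)\le|B_\ell|\sum_{i\ge N}i\,(C\delta)^i+\big(|B_{\ell+N}|\,\delta\big)^N\le\delta^{N/2}.
\]
Outside $\mathcal E$, every cut-off vertex lies on a line parallel to $e_1$ through a bad vertex of $B_{\ell+N}$. There are at most $N-1$ such lines, so
\[
Y\le(N-1)(2\ell+1)|B_j|\le C|\Lambda|/j .
\]
On $\mathcal E$ we use $Y\le|\Lambda|$. We have
\[
s|\Lambda|\le CsLj^{d-1}\ell^{d-1}\le Cs^{\eta/2}\ell^{d-1},\qquad N\log(1/\delta)\ge c_05^{-d}\ell^{d-1}.
\]
So for small $s$, $e^{4s|\Lambda|}\Phi(\mathcal E)\le\delta^{N/4}\le s^2$. Therefore
\begin{equation}\label{estY}
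\log\Phi(e^{4sY})\le Cs|\Lambda|/j+s^2\le Cs^{1+\eps}|\Lambda| .
\end{equation}

Insert \eqref{estT} and \eqref{estY} into \eqref{split}, and add the inequalities for the two signs. The terms containing $\theta$ cancel, and the lemma follows.
\end{proof}

We can now prove Theorem \ref{ising}. Let $k$ be as in Lemma \ref{times}. We may assume $k\ge1$, since \eqref{void} is trivial for the empty set. Put
\[
L=k+2n,\qquad s=|B_{2n}|u=p^{1-o(1)}.
\]
By Lemma \ref{intensity}, $Z_{W_k}$ is $\F_{B_L}$-measurable, and one spin flip changes it by at most $s$. Theorem \ref{cox} and Lemma \ref{fkg} give
\[
|\log\Pr(G_{W_k})+K(W_k)|\le Cn^{2d}u^2|W_k|+\Psi_{B_L}(s).
\]
Also $|B_L|\le Cn^d|W_k|$. By Lemma \ref{times}, \eqref{law} will follow once we show, for some $\eps>0$ and throughout the stated range of $t$, that
\begin{equation}\label{goal}
\Psi_{B_L}(s)\le Cs^{1+\eps}|B_L| .
\end{equation}

(a) Let $m(h)$ be the magnetization of the plus state in the field $h$. The function $\psi(z)=\log\E e^{zM_{B_L}}$ is convex and vanishes at $0$. Its derivative $\psi'(z)$ is the mean of $M_{B_L}$ in the plus state with field $h+z\mathbf 1_{B_L}$. By FKG monotonicity in the field,
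\[
\Psi_{B_L}(s)\le s\big(\psi'(s)-\psi'(-s)\big)\le s|B_L|\big(m(h+s)-m(h-s)\big).
\]
If $h\ne0$, then $m$ is analytic near $h$ by the Lee--Yang theorem \cite[Chapter 3]{FV}. If $h=0$, the last factor is $2m(s)$, and the following bounds are known for small $s$:
\begin{itemize}
\item $m(s)\le Cs$ for $\beta<\beta_c$, by concavity \cite{GHS} and finiteness of the susceptibility \cite{ABF};
\item $m(s)\le Cs^{1/15}$ for $\beta=\beta_c$ and $d=2$ \cite{CGN};
\item $m(s)\le Cs^{1/3}|\log s|$ for $\beta=\beta_c$ and $d\ge4$ \cite{AF}.
\end{itemize}
In each case \eqref{goal} holds for all $L$.

\medskip
(b) Let $t\le p^{-\kappa}$ with $\kappa<d-1$, and fix $0<\eta<1-(1+\kappa)/d$. For large $n$ we have $L\le Cp^{-(1+\kappa)/d}\le s^{-1+\eta}$. So Lemma \ref{plus} gives \eqref{goal}. If $\kappa>d-1$, Theorem \ref{crit}(c) with $t_n=p^{-\kappa}$ contradicts \eqref{law}.

\medskip
(c) Here $\Pr$ is the unique Gibbs measure, and so is symmetric under spin flip \cite{ADS}. The infrared bound \cite{FSS} gives $\E M_{B_L}^2\le CL^2|B_L|$. By the GHS inequality \cite{GHS}, $\psi''(z)\le\psi''(0)$ for $z\ge0$. Hence
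\[
\Psi_{B_L}(s)=2\psi(s)\le Cs^2L^2|B_L| .
\]
For $t\le p^{-\kappa}$ we have $sL^2\le p^{(1-2\kappa)/3-o(1)}$. This gives \eqref{goal} when $\kappa<1/2$.

\medskip
In all cases \eqref{law} holds for $t\le p^{-1/4}$. Since both terms on its left side are non-increasing in $t$, \eqref{uniform} follows for large patterns. Increasing $C$ takes care of the others. \qed

\end{document}
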